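\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{exa}[Th]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cont}{\operatorname{cont}}

\begin{document}
\title{Fixed points of the Mullineux involution and decomposition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the decomposition matrices of the Hecke algebras of the alternating groups at complex roots of unity of order $e\geq 3$. For odd $e$, the numbers attached to the fixed points of the Mullineux involution are values at $\sqrt{-1}$ of canonical basis coefficients of type $A_{e-1}^{(2)}$. For the alternating groups themselves, in odd characteristic, the same formula holds up to an adjustment matrix. The method also gives the decomposition matrices of the complex Hecke algebras of all the reflection groups $G(r,d,n)$, and in particular of type $D_n$.
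\end{abstract}

\section{Introduction}

Let $\mathfrak A_n$ be the alternating subgroup of $\mathfrak S_n$, with $n\geq 2$. Over $\C$, the Specht module $S^\nu$ remains irreducible on $\mathfrak A_n$ unless $\nu$ is self-conjugate, in which case it has two constituents $S^\nu_\pm$. In odd characteristic $p$, conjugation is replaced by the Mullineux involution $m_p$: the simple module $D^\lambda$ splits as $D^\lambda_+\oplus D^\lambda_-$ exactly when $m_p(\lambda)=\lambda$. This involution is now well understood \cite{Mu,K,FK}, and Jacon \cite{J} has shown how to obtain it from crystal isomorphisms. The simple modules of $\mathfrak A_n$ are thus classified.

The decomposition matrix of $\mathfrak A_n$ is another matter. Most of its entries are sums of the numbers $d_{\nu\lambda}=[S^\nu:D^\lambda]$. But when both modules split, we have
$$[S^\nu_\pm:D^\lambda_\pm]=\tfrac12(d_{\nu\lambda}+\delta_{\nu\lambda}),\qquad [S^\nu_\pm:D^\lambda_\mp]=\tfrac12(d_{\nu\lambda}-\delta_{\nu\lambda})$$
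for an integer $\delta_{\nu\lambda}$ which Clifford theory does not provide. The same problem arises for the Hecke algebra of $\mathfrak A_n$ \cite{Mi} at a complex root of unity, where the $d_{\nu\lambda}$ are known by the theorem of Lascoux--Leclerc--Thibon and Ariki \cite{LLT,A}. It also arises for the Hecke algebras of type $D_n$ and $G(r,d,n)$, which are fixed subalgebras of Ariki--Koike algebras.

For the alternating Hecke algebras, the generic characters are computed in \cite{MN}, and a grading is constructed in \cite{BM}. Hu \cite{H1}, using \cite{NS}, identified the fixed points of the Mullineux involution with the vertices of a crystal of twisted affine type. Basic sets for $\mathfrak A_n$ are studied in \cite{BG,BGJ}. For $G(r,d,n)$, the simple modules are classified in \cite{GeJ} and a graded structure is given in \cite{Ro,HMR}. The split decomposition numbers were found by Hu \cite{H2} and Hu--Mathas \cite{HM} for separated parameters. In type $D_n$ this leaves out the roots of unity of even order. As far as we know, no formula was available in the remaining cases, or for the alternating Hecke algebras.

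The aim of this paper is to give such formulas. Let $e=2\ell+1\geq3$, and let $g_{\pi\rho}(v)$ be the coefficient of $\pi$ in the canonical basis vector $G(\rho)$ of the Fock space of type $A^{(2)}_{2\ell}$. Leclerc and Thibon \cite{LT} gave an algorithm for these polynomials, with a view to spin representations. If $m_e(\lambda)=\lambda$, let $\tilde\lambda$ be the corresponding vertex of the twisted crystal (\S\ref{crys}). If $\nu$ is self-conjugate, let $\tilde\nu$ be obtained by replacing each diagonal hook length $h$ by $(h+1)/2$ if $h \bmod 2e<e$, and by $(h-1)/2$ otherwise.

\begin{Main}\label{A}
Consider the Hecke algebra of $\mathfrak A_n$ at a complex root of unity of odd order $e\geq3$. If $e$ divides a diagonal hook length of $\nu$, then $\delta_{\nu\lambda}=0$. Otherwise
$$\delta_{\nu\lambda}=u_\nu u'_\lambda\; g_{\tilde\nu\tilde\lambda}(\sqrt{-1}),$$
where $u_\nu$ and $u'_\lambda$ are fourth roots of unity depending only on $\nu$ and only on $\lambda$ respectively.
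\end{Main}

Such a formula determines an integer matrix up to the signs of its rows and columns, that is, up to the naming of the two halves of each module. Even $e\geq4$ is covered by Theorem \ref{alg}.

In characteristic $p$, write $d^{(p)}=d^{(0)}a$, where $d^{(0)}$ is the decomposition matrix at a complex primitive $p$-th root of unity and $a$ is James's adjustment matrix.

\begin{Main}\label{B}
Let $p$ be odd. For a suitable naming of the halves, the matrix $\delta^{(p)}$ of $\mathfrak A_n$ is $\delta^{(0)}a^\sharp$. Here $\delta^{(0)}$ is the matrix of Theorem \ref{A} for $e=p$, and $a^\sharp$ is an integer matrix indexed by the fixed points of $m_p$, with $|a^\sharp_{\kappa\lambda}|\leq a_{\kappa\lambda}$ and $a^\sharp_{\kappa\lambda}\equiv a_{\kappa\lambda}\pmod 2$.
\end{Main}

We do not determine $a^\sharp$ in general. However, Theorem \ref{A} holds for $\mathfrak A_n$ itself in every block where $a$ is the identity. This includes the blocks of weight $w<p$ with $w\leq4$ (see \cite{F1}) and the Rouquier blocks of weight $w<p$ \cite{CT}.

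For $G(r,d,n)$, the role of $\delta$ is played by traces $\delta^\sigma_{\nu\lambda}$, with $\sigma$ in a cyclic group of order $d$. They determine the decomposition matrix by formula \eqref{cliff} below.

\begin{Main}\label{C}
Consider a complex Hecke algebra of type $G(r,d,n)$ with parameter $\xi\neq1$. For a suitable labelling of its simple modules, the following holds for every $\sigma$. If $\sigma$ has order $o$, then $\delta^\sigma_{\nu\lambda}$ is the decomposition number $[S^{\bar\nu}:D^{\bar\lambda}]$ of the Ariki--Koike algebra of type $G(r/o,1,n/o)$ whose parameters are the $o$-th powers of the original ones. If $\xi^o=1$, no simple module is fixed by $\sigma$.
\end{Main}

The partitions $\bar\nu$ and $\bar\lambda$ are described in \S\ref{proofC}. In particular, in type $D_{2m}$ at a root of unity $\xi\neq\pm1$, \emph{the matrix $\delta$ is the decomposition matrix of the Hecke algebra of $\mathfrak S_m$ at $\xi^2$}.

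The proofs rest on the following points.
\begin{enumerate}
\item The automorphisms involved become homogeneous automorphisms of a quiver Hecke algebra.
\item Their traces on projective modules give the canonical basis of a folded quantum group.
\item This quantum group acts on the partitions fixed by the automorphism, and a relation between intertwiners determines the action.
\end{enumerate}
The second point is Lusztig's idea of folding \cite{L}, carried out for quiver Hecke algebras by McNamara \cite{Mc}. These works treat admissible automorphisms, which suffices for $G(r,d,n)$. The automorphism behind the Mullineux involution is not of this kind. It reverses the arrows, changes the sign of the polynomial generators, and exchanges two adjacent vertices when $e$ is odd. The substitution $v=\sqrt{-1}\,q$ which deals with the signs is the one used for quantum supergroups in \cite{CFLW}.

Section 2 introduces the algebras and treats the first point. Sections 3 and 4 treat the second and third. Section 5 proves the three theorems and gives examples.

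\section{Hecke algebras}

This section fixes the two settings of the paper and relates them to quiver Hecke algebras.

\subsection{The algebras and their automorphisms}

Let $F$ be an algebraically closed field of characteristic different from $2$. The affine Hecke algebra $\widehat H_n(\xi)$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations, and by commuting units $X_1,\dots,X_n$, with
$$(T_k-\xi)(T_k+1)=0,\qquad T_kX_kT_k=\xi X_{k+1},\qquad T_kX_j=X_jT_k\quad(j\neq k,k+1).$$
For $\xi=1$ we mean the degenerate algebra, in which $T_kX_kT_k+T_k=X_{k+1}$ and the $X_k$ are not inverted. We consider a quotient $H_n$ and a cyclic group $C$ of automorphisms, in two cases.

\medskip\noindent{\bf Case A.} Either $F=\C$ and $\xi$ has order $e\geq3$, or $F=\overline{\mathbb F}_p$, $\xi=1$ and $e=p$. The algebra $H_n$ is the quotient by $X_1=1$ (respectively $X_1=0$). The group is $C=\{1,\sharp\}$, where $T_k^\sharp=\xi-1-T_k$ and $X_k^\sharp=X_k^{-1}$ (respectively $-X_k$). The fixed subalgebra $H_n^C$ is the Hecke algebra (respectively the group algebra) of $\mathfrak A_n$.

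\medskip\noindent{\bf Case G.} Here $F=\C$ and $\xi\neq 0,1$. The algebra $H_n$ is the quotient by $\prod_{j=1}^{r/d}(X_1^d-Q_j^d)$, with $Q_j\in\C^*$. The group $C$ of $d$-th roots of unity acts by fixing the $T_k$ and scaling the $X_k$. Then $H_n^C$ is the Hecke algebra of type $G(r,d,n)$. Type $D_n$ is the case $r=d=2$, $Q_1=1$.

\medskip
We lift $H_n$ and the action of $C$ to a complete discrete valuation ring $\mathcal O$ with residue field $F$, so that the algebra is split semisimple over the fraction field. We enlarge $\mathcal O$ when needed. The simple modules $S^\nu$ over the fraction field are labelled by partitions in Case A, on which $\sharp$ acts by conjugation. In Case G they are labelled by $r$-partitions, whose components are permuted freely by $C$. A bar denotes the reduction of a lattice to $F$.

Each node has an eigenvalue, by which $X_k$ acts in the seminormal form. Its image in $F$ is the \emph{residue} of the node. The set $I$ of residues is a quiver, with arrows $i\to\xi i$ (respectively $i\to i+1$), on which $C$ acts. In Case A we identify $I$ with $\Z/e\Z$, and $\sharp$ sends $i$ to $-i$. We write $\cont(\nu)$ for the sum of the simple roots $\alpha_i$ over the residues of the nodes of $\nu$.

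\subsection{Clifford theory}

An \emph{action} of a subgroup of $C$ on a module is a linear action such that $\sigma(xm)=\sigma(x)\sigma(m)$. A simple module carries an action of its stabilizer, unique up to a character. Choose such actions on the $S^\nu$ and on the simple $H_n$-modules $D^\lambda$, and let $C_\nu$, $C_\lambda$ be the stabilizers. The action on $D^\lambda$ lifts to its projective cover $P^\lambda$. For $\sigma\in C_\nu\cap C_\lambda$, put
$$\delta^\sigma_{\nu\lambda}=\operatorname{tr}\big(\sigma,\Hom_{H_n}(P^\lambda,\overline{S^\nu})\big).$$
Traces are always understood as Brauer character values. Thus $\delta^1=d$, and in Case A we have $\delta^\sharp=\delta$.

Every eigenspace of $C$ in $H_n$ contains a unit: a power of $X_1$ in Case G, and $1$ or $T_1-(\xi-1)/2$ in Case A. Hence taking $C$-invariants is a Morita equivalence from $H_n\rtimes C$ to $H_n^C$. Let $S^\nu_\chi$ and $D^\lambda_\psi$ correspond to the modules induced from $S^\nu\otimes\chi$ and $D^\lambda\otimes\psi$, where $\chi$ and $\psi$ are characters of the stabilizers. These are the simple modules, and Mackey's formula gives
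\begin{equation}\label{cliff}
[S^\nu_\chi:D^\lambda_\psi]=\sum_{g\in C/C_\nu C_\lambda}\ \frac1{|C_\nu\cap C_\lambda|}\sum_{\sigma\in C_\nu\cap C_\lambda}\chi(\sigma)\psi(\sigma)^{-1}\,\delta^\sigma_{\nu,g\lambda},
\end{equation}
where the action on $D^{g\lambda}$ is transported from $D^\lambda$.

\subsection{Quiver Hecke algebras}

Let $R=\bigoplus_\beta R(\beta)$ be the quiver Hecke algebra of $I$ over $F$ \cite{KL,R}, with its usual generators $e(\mathbf i),y_k,\psi_k$ and with
$$Q_{ij}(x,x')=(x'-x)^{\#(i\to j)}(x-x')^{\#(j\to i)}\qquad(i\neq j).$$
We write $|\beta|$ for the height of $\beta$, $(\ ,\ )$ for the form on the root lattice, $\circ$ for induction and $q$ for the grading shift. A \emph{word} of a module $M$ is an $\mathbf i$ with $e(\mathbf i)M\neq0$.

Put $\eta=-1$ if $\sigma=\sharp$, and $\eta=1$ otherwise. Let $\sigma$ act on $R$ by
$$e(\mathbf i)\mapsto e(\sigma\mathbf i),\qquad y_k\mapsto\eta y_k,\qquad\psi_k\mapsto\eta\psi_k .$$
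The next result is the isomorphism of \cite{BK1,R}, normalized to commute with $C$. For the cyclotomic quotients, compare \cite{BM,Ro}.

\begin{Prop}
Finite dimensional $\widehat H_n(\xi)$-modules on which the $X_k$ have eigenvalues in $I$ are the same as finite dimensional $R$-modules on which the $y_k$ are nilpotent. This identification commutes with induction, restriction and $C$.
\end{Prop}
\begin{proof}
Let the $e(\mathbf i)$ be the projections on the generalized eigenspaces of the $X_k$. On the image of $e(\mathbf i)$, put $y_k=(X_k-i_k)/(X_k+i_k)$, or $y_k=X_k-i_k$ if $\xi=1$. Then $\sigma(y_k)=\eta y_k$. We compute in the completed algebra, with nonzero power series in the $y_k$ inverted.

Put $c_k=(\xi-1)/(1-X_kX_{k+1}^{-1})$, or $c_k=1/(X_{k+1}-X_k)$ if $\xi=1$. The intertwiners $\Phi_k=T_k-c_k$ satisfy the braid relations, and
\begin{equation}\label{phi}
\Phi_kX_j=X_{s_k(j)}\Phi_k,\qquad\Phi_k^2=(\xi-c_k)(1+c_k),\qquad\sigma(\Phi_k)=\eta\Phi_k .
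\end{equation}
Set $Q_{ii}=-(x-x')^{-2}$. If $(i_k,i_{k+1})=(i,j)$, then $Q_{ij}(y_k,y_{k+1})=U_{ij}(y_k,y_{k+1})\Phi_k^2$ on the image of $e(\mathbf i)$. Here $U_{ij}$ is an invertible power series, and
$$U_{ij}(x,x')=U_{ji}(x',x)=U_{\sigma i,\sigma j}(\eta x,\eta x').$$
Choose square roots $W_{ij}$ with the same symmetries, by taking equal constant terms along each orbit of pairs. For $i=j$, take the sign for which $c_kW_{ii}+(y_k-y_{k+1})^{-1}$ is a power series; this condition is $C$-invariant. Put
$$\psi_ke(\mathbf i)=\big(\Phi_kW_{i_ki_{k+1}}(y_k,y_{k+1})-\delta_{i_k,i_{k+1}}(y_k-y_{k+1})^{-1}\big)e(\mathbf i).$$
The elements $\Phi_kW$ permute the $y_j$, satisfy the braid relations, and have square $Q$. As in \cite[\S3.2]{R}, this gives the relations of $R$. Each $\psi_ke(\mathbf i)$ is $T_k$ times an invertible power series, plus a power series. So the standard bases of the two algebras are related by a triangular change, and the completions are isomorphic. The formulas do not depend on $k$ or $n$, and $\sigma(\psi_k)=\eta\psi_k$ by \eqref{phi}.
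\end{proof}

We shall use the following facts.
\begin{itemize}
\item[(R1)] Each simple module has a self-dual grading \cite{KL}. It factors through $H_n$ if and only if, for all $i$, none of its words begins with $\Lambda_i+1$ letters $i$. Here $\Lambda_i$ is the multiplicity of $i$ as a root of the relation imposed on $X_1$. The Kashiwara operator $\tilde f_i$ sends $L$ to the head of $L\circ L(i)$ \cite{LV}.
\item[(R2)] The restriction of $M\circ N$ has the Mackey filtration \cite{KL}. The layer in which a weight $\beta$ of $M$ crosses a weight $\gamma$ of $N$ is generated by an element $\psi_w$ of length $|\beta||\gamma|$ and degree $-(\beta,\gamma)$.
\item[(R3)] In characteristic zero, if $P$ and $P'$ are self-dual indecomposable projective modules, the graded dimension of $\Hom(P,P')$ lies in $\delta_{P,P'}+q\Z[[q]]$. This follows from \cite{VV} and \cite[14.2.3]{L}.
\end{itemize}

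\section{Folding}

In this section and the next, we fix $\sigma\in C$, of order $o$. In Case A we take $\sigma=\sharp$, and in Case G we assume $\xi^o\neq1$. ``Stable'' and ``action'' refer to the group generated by $\sigma$. Put $\iota=\sqrt{-1}$ in Case A, $\iota=1$ in Case G, and $v=\iota q$.

\subsection{The twined Grothendieck ring}

Take the complexified Grothendieck group of finitely generated graded projective $R$-modules with an action $\phi$ of $\sigma$. Let $\K$ be its quotient by the relations $[P,\zeta\phi]=\zeta[P,\phi]$ for $\zeta^o=1$. Define $\K^{\rm fin}$ in the same way from finite dimensional modules. A module induced from a proper subgroup has class zero. So $\K^{\rm fin}$ is free over $\C[q^{\pm1}]$ on the stable self-dual simple modules $L$, each with a chosen action.

Regard $P$ as a right module through the antiautomorphism fixing the generators. Let $(P,M)$ be the graded trace of $\sigma$ on $P\otimes_RM$, for $M$ projective or finite dimensional. This pairing makes $\K$ dual to $\K^{\rm fin}$. The element $p_L$ of the dual basis is the class of the projective cover of the dual of $L$. For an ungraded module $M$, the number $(p_L,M)|_{q=1}$ is the trace of $\sigma$ on the multiplicity space of $L$ in $M$.

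We give $\K$ the product $[P][Q]=[Q\circ P]$, so that it will act on the left. Restriction, with the factors in the same reversed order, gives a coproduct $r$ adjoint to the product. The group permutes the layers of the Mackey filtration. Only layers indexed by stable weights contribute to a trace, and $\sigma(\psi_w)=\eta^{|\beta||\gamma|}\psi_w$ in (R2). Hence $r$ is multiplicative for the product
\begin{equation}\label{mack}
(x\otimes y)(x'\otimes y')=\eta^{|\beta||\gamma|}q^{-(\beta,\gamma)}\,xx'\otimes yy',
\end{equation}
where $y$ and $x'$ have weights $\beta$ and $\gamma$. The same rule holds in $\K^{\rm fin}$.

The duality $P\mapsto\Hom_R(P,R)$, combined with complex conjugation, is a ring involution $x\mapsto\bar x$ of $\K$. It satisfies $\bar v=v^{-1}$, and it multiplies each $p_L$ by an $o$-th root of unity.

\subsection{Orbits of vertices}\label{orb}

An orbit $J$ of $\sigma$ on $I$ has one of three types. We attach to it a weight $\alpha_J$ and a simple module $L_J$, shifted so as to be self-dual.
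\begin{itemize}
\item[(i)] $J=\{i\}$, in Case A. Put $\alpha_J=\alpha_i$ and $L_J=L(i)$.
\item[(ii)] $J=\{i_1,\dots,i_o\}$, with no two vertices adjacent. Put $\alpha_J=\sum_k\alpha_{i_k}$ and $L_J=L(i_1)\circ\dots\circ L(i_o)$.
\item[(iii)] $J=\{i,j\}=\{\ell,\ell+1\}$, in Case A with $e=2\ell+1$. Put $\alpha_J=2\alpha_i+2\alpha_j$ and $L_J=L(ij)\circ L(ji)$, where $L(ij)$ has dimension one.
\end{itemize}
Only type (ii) occurs in Case G. The numbers $(\alpha_J,\alpha_{J'})$ form a Cartan datum. In Case A they are all even, and the type is $A^{(2)}_{2\ell}$ for $e=2\ell+1$ and $D^{(2)}_{\ell+1}$ for $e=2\ell$. In Case G the datum is $o$ times that of the quotient quiver. Put $v_J=v^{(\alpha_J,\alpha_J)/2}$.

Fix an action on $L_J$. In Case G, the module $L_J$ has a basis indexed by the orderings of $J$ and permuted by the $\psi_k$, and we let $\sigma$ act by relabelling. Let $L_{J,a}$ be the self-dual shift of $L_J^{\circ a}$, with the induced action, and write $p_{J,a}=p_{L_{J,a}}$.

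\begin{Lem}\label{rank}
The stable simple modules with all letters in $J$ are the $L_{J,a}$, $a\geq0$. The element $p_{J,1}$ is primitive, and $p_{J,1}^a=\iota^k[a]_{v_J}!\,p_{J,a}$ for some integer $k$.
\end{Lem}
\begin{proof}
In types (i) and (ii), the algebras are Morita equivalent to tensor products of nil-Hecke algebras, and the first claim is clear.

In type (iii) they have type $A_2$. The canonical basis then consists of monomials \cite[14.5.4]{L}, so the graded simple characters do not depend on $F$. By \cite{BZ}, the simple modules of weight $m(\alpha_i+\alpha_j)$ are the modules $L(ij)^{\circ s}\circ L(ji)^{\circ(m-s)}$ for $0\leq s\leq m$, and they are distinct. The automorphism exchanges $s$ and $m-s$. This proves the first claim.

In particular, $\K$ vanishes in all weights strictly between $0$ and $\alpha_J$, so $p_{J,1}$ is primitive. In each type, $\eta^{|\alpha_J|^2}q^{-(\alpha_J,\alpha_J)}=v_J^{-2}$. By \eqref{mack},
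$$(p_{J,1}^a,L_J^{\circ a})=\sum_{w\in\mathfrak S_a}v_J^{-2\ell(w)}=v_J^{-a(a-1)/2}[a]_{v_J}!.$$
The self-dual shift by a power of $q$ turns the first factor into a power of $\iota$.
\end{proof}

The next lemma is a standard consequence of (R2). We recall the proof.

\begin{Lem}\label{tri}
The stable simple modules $L$ correspond bijectively to the pairs $(L',a)$, where $a\geq0$ and $L'$ is a stable simple module with no word ending in $J$. The module $L$ is the head of $L'\circ L_{J,a}$, and $\Res L\simeq L'\boxtimes L_{J,a}$. Write $a_J(L)=a$, and give $L$ the action for which this isomorphism is equivariant. Then
\begin{equation}\label{lead}
p_{J,a}\,p_{L'}\in p_L+\sum_{a_J(M)>a}\C[q^{\pm1}]\,p_M .
\end{equation}
\end{Lem}
\begin{proof}
Let $L'$ and $N$ be simple, where $N$ has all its letters in $J$ and no word of $L'$ ends in $J$. Let $\gamma$ be the weight of $N$. By (R2), every suffix with letters in $J$ of a word of $L'\circ N$ has weight at most $\gamma$. Moreover, the restriction of $L'\circ N$ to the weights of $L'$ and $N$ is $L'\boxtimes N$. Every nonzero quotient contains this restriction, so the head is simple and determines the pair.

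Conversely, let $L$ be simple, and take a maximal weight $\gamma$ of such a suffix. A simple submodule $L'\boxtimes N$ of the corresponding restriction is a pair as above, and $L$ is a quotient of $L'\circ N$. This bijection commutes with $\sigma$, so Lemma \ref{rank} gives the first claim.

The coefficient of $p_M$ in \eqref{lead} is the trace on the multiplicity space of $L'\boxtimes L_{J,a}$ in $\Res M$. It is $0$ if $a_J(M)<a$, and $\delta_{M,L}$ if $a_J(M)=a$.
\end{proof}

Every stable simple module of nonzero weight has $a_J(L)>0$ for some $J$. By induction on the weight and descending induction on $a$, we deduce:
\begin{itemize}
\item the $p_{J,a}$ generate $\K$ over $\C[q^{\pm1}]$;
\item over $\C(q)$, the $p_M$ with $a_J(M)\geq a$ span $p_{J,1}^a\K$.
\end{itemize}
The symmetric statements hold for prefixes. In Case G, an action on $L$ is called \emph{standard} if it is obtained from the trivial module by repeated use of Lemma \ref{tri}.

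\subsection{The canonical basis}

Let $\ff$ be Lusztig's algebra over $\C(v)$ for the Cartan datum $(\alpha_J,\alpha_{J'})$, with generators $\theta_J$ and canonical basis $\mathbf B$. Our $v$ is Lusztig's $v^{-1}$, and we let the bar involution conjugate the scalars. We recall three facts from \cite[1.2, 14.2.3, 14.3.2, 14.4, 18.1]{L}.
\begin{itemize}
\item[(L1)] Give the free algebra on the $\theta_J$ the coproduct for which the $\theta_J$ are primitive, with twisting factor $v^{-(\beta,\gamma)}$. There is a unique symmetric form for which product and coproduct are adjoint and $(\theta_J,\theta_{J'})=\delta_{J,J'}/(1-v_J^2)$. The algebra $\ff$ is the quotient by its radical.
\item[(L2)] The elements of $\mathbf B$ are bar-invariant, and $(b,b')\in\delta_{b,b'}+v\Z[[v]]$.
\item[(L3)] The spaces $\theta_J^a\ff$ and $\ff\theta_J^a$ are spanned by subsets of $\mathbf B$. If $b'\in\mathbf B$ is not in $\theta_J\ff$, then $\theta_J^{(a)}b'-\tilde f_J^ab'$ lies in the $\Z[v^{\pm1}]$-span of $\mathbf B\cap\theta_J^{a+1}\ff$.
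\end{itemize}

On the lattice spanned by the $\alpha_J$, the function $s(\beta,\gamma)=\eta^{|\beta||\gamma|}\iota^{-(\beta,\gamma)}$ is a symmetric bicharacter with values $\pm1$, and $s(\alpha_J,\alpha_J)=1$. Order the orbits. Let $\kappa$ be the bicharacter with $\kappa(\alpha_J,\alpha_{J'})=s(\alpha_J,\alpha_{J'})$ for $J<J'$, and $1$ otherwise. Define a new product on $\K$ by
$$x*y=\kappa(\beta,\gamma)\,xy,$$
for $x$ and $y$ of weights $\beta$ and $\gamma$. In Case G we have $\kappa=1$.

\begin{Th}\label{fold}
Suppose that $F=\C$. There is an algebra isomorphism $\ff\simeq\C(v)\otimes(\K,*)$ which sends $\mathbf B$ onto a set of elements $b_L=u_Lp_L$, one for each stable simple module $L$. In Case A the $u_L$ are fourth roots of unity. In Case G we have $u_L=1$ for every standard action.
\end{Th}
\begin{proof}
Let $\theta_J$ be a bar-invariant multiple of $p_{J,1}$, by $1$ or $\sqrt{-1}$ in Case A. In Case G the permutation action on $L_J$ is self-dual, and we take $\theta_J=p_{J,1}$. By Lemma \ref{rank}, $\theta_J^{(a)}$ is a power of $\iota$ times $p_{J,a}$. So we obtain a surjection from the free algebra, commuting with the bar involutions.

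Multiply the component of $r$ of weight $(\beta,\gamma)$ by $\kappa(\beta,\gamma)$. The result is adjoint to $*$. Its twisting factor is that of \eqref{mack} times $\kappa(\beta,\gamma)\kappa(\gamma,\beta)=s(\beta,\gamma)$, which is $v^{-(\beta,\gamma)}$.

By (R3), $(p_L,p_M)$ lies in $v\C[[v]]$ for $L\neq M$, and $(p_L,p_L)$ is a unit of $\C[[v]]$. The form on $\K$ is thus nondegenerate. Since the $\theta_J$ are primitive, its pullback to each weight space of the free algebra is the form of (L1) times a unit of $\C[[v]]$. Hence the kernel of the surjection is the radical, and we may identify the two algebras.

We prove that $p_L$ is a multiple of an element of $\mathbf B$, by induction on the weight and, for a fixed $J$, by descending induction on $a=a_J(L)\geq1$. Let $L'$ be as in Lemma \ref{tri}. Then $b_{L'}\notin\theta_J\ff$. Let $\mathbf B'$ be the set of elements of $\mathbf B\cap\theta_J^{a+1}\ff$ with the weight of $L$. By induction, it consists of the $b_M$ of this weight with $a_J(M)>a$.

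Expand $\theta_J^{(a)}*b_{L'}$ by (L3) and by \eqref{lead}. With $b=\tilde f_J^ab_{L'}$, we get
$$b-u\,p_L=\sum_{b''\in\mathbf B'}c_{b''}\,b'',\qquad c_{b''}\in\C[v^{\pm1}].$$
Here $u^4=1$ in Case A, and $u=1$ in Case G if the actions are standard.

The element $up_L$ is an eigenvector of the bar involution, and it is invariant modulo the span of $\mathbf B'$. So it is invariant, and then so are the $c_{b''}$. Both $b$ and $p_L$ pair with $\mathbf B'$ into $v\C[[v]]$, and the Gram matrix of $\mathbf B'$ is invertible over $\C[[v]]$. Therefore $c_{b''}\in v\C[v]$, which forces $c_{b''}=0$. Thus $up_L=b$. Since the $p_L$ form a basis, all of $\mathbf B$ is obtained.
\end{proof}

\subsection{The folded crystal}\label{crys}

According to the type of $J$, put
$$\tilde F_J=\tilde f_i,\qquad \tilde F_J=\tilde f_{i_1}\cdots\tilde f_{i_o},\qquad \tilde F_J=\tilde f_i\tilde f_j^2\tilde f_i .$$
These are the operators of \cite{NS,H1} on the fixed points of a crystal, and $L_{J,a}$ is obtained by applying $\tilde F_J^a$ to the trivial module. In the proof of Lemma \ref{tri}, the operators $\tilde f_i$ with $i\in J$ act on the pair $(L',N)$ through $N$. So $L=\tilde F_J^aL'$, and the last proof shows that
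$$b_{\tilde F_JL}=\tilde f_Jb_L .$$

Put $\Lambda_J=\Lambda_i$ for $i\in J$. The longest run of letters $i\in J$ at the start of a word of $L_{J,a}$ has length $a$. By (R1) and the prefix version of Lemma \ref{tri}, $L$ factors through $H_n$ exactly when $b_L\notin\sum_J\ff\theta_J^{\Lambda_J+1}$. Hence the stable simple $H_n$-modules correspond to the vertices of the folded crystal of highest weight $(\Lambda_J)$, by
\begin{equation}\label{label}
\tilde F_{J_k}\cdots\tilde F_{J_1}\emptyset\ \longmapsto\ \tilde f_{J_k}\cdots\tilde f_{J_1}\emptyset .
\end{equation}
In Case A with $e$ odd, this is the bijection $\lambda\mapsto\tilde\lambda$ of \cite{H1}.

\section{Combinatorics of stable partitions}

We now make $\K$ act on the stable partitions, and we compute this action. Here $F$ may have positive characteristic, and ``partition'' means $r$-partition in Case G.

\subsection{Skew modules}

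For $\mu\subset\nu$, the space $S^{\nu/\mu}=\Hom_{H_{|\mu|}}(S^\mu,S^\nu)$ is a simple module for the affine Hecke algebra of rank $|\nu|-|\mu|$, over the fraction field of $\mathcal O$. By the seminormal form, it depends only on the set of nodes $A=\nu\setminus\mu$, and we also call it $S^A$. Its restrictions are given by
$$\Res S^{\nu/\mu}=\bigoplus_\pi S^{\pi/\mu}\boxtimes S^{\nu/\pi}.$$
If $\mu$ and $\nu$ are stable, $S^{\nu/\mu}$ inherits an action, and $\sigma$ permutes these summands. Only those with $\pi$ stable contribute to a trace. By Frobenius reciprocity, the formula
$$x\cdot\mu=\sum_{\nu\text{ stable}}\big(x,\overline{S^{\nu/\mu}}\big)\Big|_{q=1}\;\nu$$
therefore defines an action of $\K|_{q=1}$ on the span of the stable partitions. By definition,
\begin{equation}\label{col}
p_{D^\lambda}\cdot\emptyset=\sum_\nu\delta^\sigma_{\nu\lambda}\,\nu .
\end{equation}

At $q=1$ we have $v_J=\pm1$ in types (ii) and (iii), so $p_{J,a}$ is a multiple of $p_{J,1}^a$. In type (i) we have $v_J=\sqrt{-1}$. The Gaussian binomials $\binom{2a+2}{2}$ and $\binom{2a+1}{1}$ do not vanish there, so $p_{J,a}$ is a multiple of a monomial in $p_{J,1}$ and $p_{J,2}$. Thus $\K|_{q=1}$ is generated by the $p_N$, where $N$ runs over the $L_J$ and the $L_{J,2}$ of type (i). We call these modules $N$ \emph{elementary}.

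\subsection{Moves}

In Case G, let $\PP$ be the set of all stable partitions. A \emph{move} adds one orbit of nodes.

In Case A, a self-conjugate partition is given by the set of arm lengths $a\geq0$ of its diagonal hooks. Call $a$ \emph{allowed} if $e\nmid 2a+1$, and let $\PP$ be the set of self-conjugate partitions whose arm lengths are all allowed. A \emph{move} either creates the arm length $0$, or replaces an arm length by the next allowed value. In both cases the new value must not be present already.

Thus a move adds a diagonal node, a symmetric pair of nodes, or a symmetric pair of dominoes. The last case occurs when an arm length passes over a value $a\equiv\ell$ modulo $e=2\ell+1$. The \emph{type} of a move is the elementary module whose weight is the content of the added nodes.

\begin{Prop}\label{moves}
Let $\mu\in\PP$ and let $N$ be elementary. Then $p_N\cdot\mu=\sum_\nu c(\mu,\nu)\,\nu$, where the sum is over the moves $\mu\to\nu$ of type $N$ and $c(\mu,\nu)^o=1$. In particular, $\delta^\sigma_{\nu\lambda}=0$ for $\nu\notin\PP$.
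\end{Prop}
\begin{proof}
For a move of type $N$, the module $S^{\nu/\mu}$ is induced from the one-dimensional modules of the added nodes or dominoes. Its reduction is thus the simple module $N$. The two actions on $N$ differ by a root of unity $c(\mu,\nu)$.

Conversely, let $\nu\supset\mu$ be stable, with $\nu\setminus\mu$ of the weight of $N$. If $N$ is not of type (iii), then $\nu\setminus\mu$ is a single orbit of nodes, since two diagonal nodes cannot be added alone. In Case A with $e$ odd, its residues are not $\pm\ell$, so $\nu\in\PP$. Hence $\mu\to\nu$ is a move.

If $N$ is of type (iii), two nodes of residue $\pm\ell$ are added above the diagonal. No arm length of $\mu$ is congruent to $\ell$, so the first node added to a row has residue $\ell$. If the two nodes are in the same row, we have a move. Otherwise $S^{\nu/\mu}\simeq S^A\circ S^B$, where $A$ and $B$ are stable pairs of nodes of weight $\alpha_\ell+\alpha_{\ell+1}$. By Lemma \ref{rank} there is no stable simple module of this weight. So $\overline{S^A}$ has trace zero on all multiplicity spaces, and the same holds for $\overline{S^{\nu/\mu}}$.

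The span of $\PP$ is therefore a submodule, and the last claim follows from \eqref{col}.
\end{proof}

\subsection{Squares}

A \emph{square} consists of two moves $\mu\to\mu\cup A$ and $\mu\to\mu\cup B$, followed by the moves to $\nu=\mu\cup A\cup B$. Given nonzero weights on the moves, the \emph{ratio} of the square is the quotient of the products of the weights along its two paths.

The moves make $\PP$ the graph of multipartitions in Case G. In Case A, numbering the allowed values $1,2,3,\dots$ makes it the graph of strict partitions. Paths from $\emptyset$ to $\nu$ are thus standard tableaux, and any two are connected by exchanges across squares. This gives the following lemma.

\begin{Lem}\label{gauge}
Two systems of weights with the same ratios on all squares differ by a rescaling of the basis $\PP$. The scaling factor at $\nu$ is the quotient of the two products of weights along any path from $\emptyset$ to $\nu$.
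\end{Lem}

\begin{Prop}\label{square}
For the weights $c(\mu,\nu)$, every square has ratio $1$. Hence there is a unique choice of actions on the $S^\nu$, $\nu\in\PP$, trivial for $\nu=\emptyset$, for which all the $c(\mu,\nu)$ are $1$.
\end{Prop}
\begin{proof}
Give $S^A$ and $S^B$ the actions which reduce to the fixed actions on the elementary modules. Let $c_{AB}$ and $c_{BA}$ be the products of the weights along the two paths. Then $S^{\nu/\mu}$ contains a subspace $M_{AB}\simeq S^A\boxtimes S^B$ on which $\sigma$ acts as $c_{AB}(\sigma\otimes\sigma)$. Similarly it contains $M_{BA}\simeq S^B\boxtimes S^A$, on which $\sigma$ acts as $c_{BA}(\sigma\otimes\sigma)$.

Two nodes of one component on equal or adjacent diagonals can be added in only one order. So no node of $A$ is on the same diagonal as a node of $B$, or on an adjacent one. We may therefore apply \eqref{phi} over the fraction field. The product $\Phi_w$ of the $|A||B|$ intertwiners which exchange the two blocks is well defined on $M_{AB}$, and maps it bijectively to $M_{BA}$. By the braid relations it exchanges the actions of the two tensor factors. By Schur's lemma it is then a multiple of the flip, which commutes with $\sigma\otimes\sigma$.

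On the other hand, $\sigma\Phi_w=\eta^{|A||B|}\Phi_w\sigma$. Hence $c_{BA}=\eta^{|A||B|}c_{AB}$. In Case A the only move of odd size is the addition of a diagonal node, and a square cannot involve two of these. So the ratio is $1$, and Lemma \ref{gauge} applies.
\end{proof}

We call these actions on the $S^\nu$ \emph{standard}. For $x\in\K$ of weight $\beta$, put $x*\mu=\kappa(\beta,\cont\mu)\,x\cdot\mu$. This is an action of $(\K,*)$, and $x*\emptyset=x\cdot\emptyset$. Theorem \ref{fold} and \eqref{col} now give an algorithm in all cases.

\begin{Th}\label{alg}
Suppose that $F=\C$. Lusztig's integral form of $\ff$, specialized at $v=\iota$, acts on $\C\PP$ as follows. If $x$ is $\theta_J$, or $\theta_J^{(2)}$ with $J$ of type (i), and $x$ has weight $\beta$, then
$$x*\mu=\kappa(\beta,\cont\mu)\sum_\nu\nu ,$$
where the sum is over the moves $\mu\to\nu$ of weight $\beta$. The number $\delta^\sigma_{\nu\lambda}$ is the coefficient of $\nu$ in $b_{D^\lambda}*\emptyset$. This holds exactly in Case G, for the standard actions. In Case A it holds up to fourth roots of unity depending only on $\nu$ and only on $\lambda$.
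\end{Th}
\begin{proof}
By Propositions \ref{moves} and \ref{square}, the displayed formula holds up to a power of $\iota$ depending only on $x$. These constants do not change the ratios of squares, so Lemma \ref{gauge} removes them.
\end{proof}

In this action, a square whose moves have weights $\beta$ and $\gamma$ has ratio
\begin{equation}\label{ratio}
s(\beta,\gamma)=\iota^{(\beta,\gamma)}=\pm1,
\end{equation}
because $\eta^{|\beta||\gamma|}=1$ for the two moves of a square.

\section{The decomposition numbers}

It remains to identify the module of Theorem \ref{alg} in each case.

\subsection{Proof of Theorem \ref{C}}\label{proofC}

Suppose first that $\xi^o=1$. Then multiplication of the $X_k$ by $\xi$ is a power of $\sigma$. The simple modules of the affine Hecke algebra are labelled by aperiodic multisegments \cite{AM}, and this automorphism shifts all segments by one step. A nonempty multisegment invariant under the shift is not aperiodic. So $\sigma$ fixes no simple module.

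Call a subgroup of $C$ \emph{good} if it does not contain $\xi$. We have just seen that every $C_\lambda$ is good.

Let $\sigma$ generate a good subgroup. The map $i\mapsto i^o$ identifies the quotient quiver with the quiver of the Ariki--Koike algebra $\bar H$ whose parameters are $\xi^o$ and the $o$-th powers of the roots of the relation on $X_1$, one for each orbit. Keeping one component in each orbit turns a stable $\nu$ into an $(r/o)$-partition $\bar\nu$ of $n/o$. By \eqref{label}, a stable $D^\lambda$ gives a simple $\bar H$-module $D^{\bar\lambda}$.

In Theorem \ref{alg}, $\theta_J$ sends $\bar\mu$ to the sum of the multipartitions obtained by adding a node of residue $J$. This is the Fock space of $\bar H$ at $v=1$. By Ariki's theorem \cite{A}, we get
$$\delta^\sigma_{\nu\lambda}=[S^{\bar\nu}:D^{\bar\lambda}]$$
for the standard actions of $\sigma$.

To use \eqref{cliff}, we need one choice of actions which is standard for all $\sigma$ at once. Let $C''\subset C'$ be good subgroups, and let the $C'$-orbit $J$ split into $C''$-orbits $J_1,\dots,J_m$. The crossings between distinct vertices of $J$ are invertible and fixed by $C$. So the restriction of $L_{J,a}$ to the weights $a\alpha_{J_1},\dots,a\alpha_{J_m}$ is $L_{J_1,a}\boxtimes\dots\boxtimes L_{J_m,a}$, compatibly with $C''$.

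It follows that one step of Lemma \ref{tri} for $C'$ amounts to $m$ steps for $C''$. Taking $a=1$, it also follows that a move with weight $c=1$ for $C'$ is a sequence of such moves for $C''$. Thus standard actions restrict to standard actions, both on the $D^\lambda$ and on the $S^\nu$. They are also preserved by transport under $C$. We give $D^\lambda$ the standard action of $C_\lambda$.

The group $C_\nu$ need not be good. For each prime, its good subgroups of order a power of that prime form a chain. Twist an action of the cyclic group $C_\nu$ by a character, so that it becomes standard on the largest member of each chain. It is then standard on every good subgroup, since a character is determined by its restrictions to the Sylow subgroups. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{A}}

Let $e=2\ell+1$, and number the orbits $J=\{\pm i\}$ by $i=0,\dots,\ell$. The Fock space of type $A^{(2)}_{2\ell}$ \cite{KMPY,LT} has a basis of partitions in which only the multiples of $e$ may be repeated. The columns are coloured periodically by
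$$0,1,\dots,\ell-1,\ell,\ell-1,\dots,1,0 .$$
The vectors $G(\rho)$ are the nonzero images of $\emptyset$ under $\mathbf B$. Let $\Lambda$ be the weight of $\emptyset$. We need two consequences of the formulas for the action, which are written out for all divided powers in \cite{F2}.
\begin{itemize}
\item[(F1)] A matrix coefficient of $\theta_J^{(a)}$ which lowers the number of parts divisible by $e$ has a factor $1-(-v^2)^m$ with $m\geq 1$.
\item[(F2)] Between partitions with no part divisible by $e$, the element $\theta_0$ creates a part $1$, with coefficient $1$. The element $\theta_J$, $J\neq0$, adds a node of colour $J$, and $\theta_0^{(2)}$ replaces a part $me-1$ by $me+1$. In these two cases the coefficient is $v^{(\beta,\Lambda-\gamma)}$, where $\beta$ is the weight added and $\gamma$ is the total weight of the nodes in the lower rows.
\end{itemize}

Put $v=\sqrt{-1}$. By (F1), the partitions with a part divisible by $e$ span a submodule. The quotient has a basis of strict partitions with no such part.

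The map $\nu\mapsto\tilde\nu$ sends an allowed arm length $a$ to $a+1$ if $a\bmod e<\ell$, and to $a$ otherwise. This is the increasing bijection onto the positive integers not divisible by $e$. So it identifies $\PP$ with the basis of the quotient. It sends the moves of each type to the operations of (F2) of the same weight.

Consider a square for the weights (F2). The move in the lower row, of weight $\gamma$, multiplies the coefficient of the other move, of weight $\beta$, by $v^{-(\beta,\gamma)}$. Its own coefficient is unchanged. So the ratio is $\iota^{(\beta,\gamma)}$, as in \eqref{ratio}.

By Lemma \ref{gauge}, the quotient is isomorphic to the module of Theorem \ref{alg}, through a rescaling of the basis by fourth roots of unity. By \eqref{label}, the element $b_{D^\lambda}$ sends $\emptyset$ to $G(\tilde\lambda)$. Together with the last claim of Proposition \ref{moves}, this proves the theorem. \qed

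\subsection{Proof of Theorem \ref{B}}

Let $\K_p$ and $\K_0$ be the rings of Section 3 for $e=p$, in characteristics $p$ and $0$. The algebra $R$ and the automorphism $\sharp$ are defined over $\Z$, and the graded pieces of each $R(\beta)$ have finite rank. Lifting idempotents of degree zero to $\mathcal O$ and extending scalars gives a ring homomorphism $\omega:\K_p\to\K_0$. It is adjoint to reduction modulo $p$.

The modules $L_{J,a}$ remain simple under reduction, so $\omega(p_{J,a})=\pm p_{J,a}$. We choose the actions on the elementary modules so that the sign is $+$ for them. By Propositions \ref{moves} and \ref{square}, the generators $p_N$ act on $\C\PP$ by the same operators in both characteristics. Hence $x\cdot\emptyset=\omega(x)\cdot\emptyset$ for all $x\in\K_p$.

The adjustment number $a_{\kappa\lambda}$ is the multiplicity of $D^\lambda$ in the reduction of the simple module labelled by $\kappa$ in characteristic zero \cite{BK2}. If $\kappa$ and $\lambda$ are fixed by $m_p$, let $a^\sharp_{\kappa\lambda}$ be the trace of $\sharp$ on the multiplicity space. This is the trace of an involution on a space of dimension $a_{\kappa\lambda}$, which gives the inequality and the congruence.

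At $q=1$, we have $\omega(p_{D^\lambda})=\sum_\kappa a^\sharp_{\kappa\lambda}\,p_{D^\kappa}$, plus terms $p_L$ where $L$ does not factor through $H_n$. These terms annihilate $\emptyset$. So \eqref{col} gives $\delta^{(p)}=\delta^{(0)}a^\sharp$. \qed

\subsection{Examples}

We take $e=3$ in characteristic zero, so that the folded type is $A_2^{(2)}$.

\begin{exa}
For $n=12$, the principal block contains two fixed points of $m_3$, namely $(7,3,2)$ and $(6,3,2,1)$. They correspond to $\tilde\lambda=(3,2,1)$ and $\tilde\lambda=(4,2)$. We have
\begin{align*}
G(3,2,1)&=(3,2,1)+v\,(3,3)+(v^2+v^4)(4,2)+v^2(5,1)+v^3(6),\\
G(4,2)&=(4,2)+v^4(5,1).
\end{align*}
The partitions $\nu=(4,4,2,2)$ and $\nu=(6,2,1^4)$ give $\tilde\nu=(4,2)$ and $\tilde\nu=(5,1)$. Up to the signs of rows and columns, the nonzero rows of $\delta$ in this block are
$$\begin{array}{c|cc}
 &(7,3,2)&(6,3,2,1)\\ \hline
(4,4,2,2)&0&1\\
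(6,2,1^4)&-1&1
\end{array}$$
\end{exa}

\begin{exa}
For the principal block with $n=18$, we find
\begin{align*}
G(5,3,1)&=\theta_0^{(2)}\theta_1^{(2)}\theta_0^{(3)}\theta_1\theta_0\,\emptyset,\\
G(4,3,2)&=\theta_1\theta_0^{(3)}\theta_1\theta_0^{(2)}\theta_1\theta_0\,\emptyset,\\
G(3,3,2,1)&=\theta_0\theta_1\theta_0^{(2)}\theta_1\theta_0^{(2)}\theta_1\theta_0\,\emptyset-G(5,3,1).
\end{align*}
Labelling the rows by the diagonal hook lengths of $\nu$ and the columns by $\tilde\lambda$, we obtain
$$\begin{array}{c|ccc}
 &(3,3,2,1)&(4,3,2)&(5,3,1)\\ \hline
(11,7)&1&0&-1\\
(13,5)&1&-1&-1\\
(17,1)&1&-1&0
\end{array}$$
Every row has at least two nonzero entries, so no reordering makes this matrix triangular. This should be compared with the result of \cite{BGJ} that $\mathfrak A_{18}$ has no unitriangular basic set in characteristic $3$.
\end{exa}

\end{document}
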